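# Finite subgroups of profinite mapping class groups, stable Nielsen realization in arbitrary genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the torsion of the geometric fundamental group of $\mathcal M_{g,[m]}$ in every genus, without assuming that the mapping class group is good. A finite solvable subgroup that acts faithfully on the profinite surface group becomes stack inertia once several copies of the surface are glued together. We deduce that all finite subgroups of the procongruence mapping class group obey the Riemann–Hurwitz formula and the bound $84(g-1)$. For $m\geq1$, every torsion element acts on the profinite surface group as an automorphism of a curve does, up to an isomorphism of that group.

## 1. Introduction

Grothendieck's *Esquisse* [Gr] proposes to understand the absolute Galois group through the representations
$$\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)\to \mathrm{Out}\big(\pi_1^{geom}(\mathcal M_{g,[m]})\big),\qquad 2g-2+m>0 .$$
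The group acted on is the profinite completion $\widehat\Gamma_{g,[m]}$ of the mapping class group. Its known finite subgroups come from stack inertia. By Kerckhoff's theorem [Ke] they are the conjugates of the finite subgroups of $\Gamma_{g,[m]}$. Collas and Maugeais [CM] describe the Galois action on the cyclic ones without étale factorization. Whether there is any other torsion is a question of Lochak and Schneps [LS].

Our results address this question for all $g$ and $m$. The main obstacle is that $\widehat\Gamma_{g,[m]}$ is not known to have finite virtual cohomological dimension when $g\geq3$. We apply Smith theory to surface braid groups instead, since their completions have finite cohomological dimension in every genus.

### 1.1. Profinite torsion, stack inertia

Let $\pi$ be the fundamental group of a surface of type $(g,m)$ and let $\Pi$ be its profinite completion. The image $\check\Gamma_{g,[m]}$ of $\widehat\Gamma_{g,[m]}$ in $\mathrm{Out}(\Pi)$ is the *procongruence mapping class group*. We call a finite subgroup of either group *faithful* if it injects into $\mathrm{Out}(\Pi)$. In $\check\Gamma_{g,[m]}$ this is no condition.

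Collas [Co0, Co1] showed that elements of prime order are geometric in genus $0$ and $1$. The $p$-torsion in genus $2$ is treated in [CM], following Symonds [Sy]. Boggi and Zalesskii [BZ] and Boggi [Bo2] reach all finite solvable subgroups for $g\leq2$. All these results rest on the goodness of $\Gamma_{g,[m]}$, which is open for $g\geq3$. We prove a stable form of their conclusion without it.

**Theorem A.** *Let $G$ be a faithful finite solvable subgroup of $\widehat\Gamma_{g,[m]}$ or of $\check\Gamma_{g,[m]}$.*

1. *$G$ lifts to the completed mapping class group of a compact surface $S^\circ$ of genus $g$, obtained by removing discs around the marked points and finitely many other points.*
2. *One can glue $|G|^2$ copies of $S^\circ$ to a surface on which $G$ acts freely by diffeomorphisms, so that the following holds. The glued surface is connected, and the resulting action of $G$, which preserves each copy and is the given action there, is conjugate in the completed mapping class group to an action by diffeomorphisms.*

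### 1.2. Branch data, realization

The next two results involve no stabilization. The first holds for all finite groups.

**Theorem B.** *Let $G$ be a faithful finite subgroup of $\widehat\Gamma_{g,[m]}$ or of $\check\Gamma_{g,[m]}$. There is a finite $G$-set $X$ with cyclic stabilizers, containing the marked points, such that*
$$2-\mathrm{Tr}\big(\gamma\mid H^1(S_g,\mathbb Q_\ell)\big)=|X^\gamma|$$
*for all $\gamma\neq1$ in $G$ and all primes $\ell$. For some integer $h\geq0$ we have*
$$2g-2=|G|\Big(2h-2+\sum_{x\in X/G}\big(1-|G_x|^{-1}\big)\Big).$$
*In particular $|G|\leq84(g-1)$ if $g\geq2$.*

Even the independence of $\ell$ is not formal: it fails for torsion elements of $\mathrm{Sp}_{2g}(\widehat{\mathbb Z})$.

**Theorem C.** *Suppose in addition that $G$ is solvable.*

1. *If $G$ is abelian or $h=0$, then $G$ acts faithfully on a curve of type $(g,m)$ with the same branch data. Hence $\check\Gamma_{g,[m]}$ and $\Gamma_{g,[m]}$ have the same finite abelian subgroups up to isomorphism.*
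2. *If $G$ is abelian and $m\geq1$, or if $h=0$, then $G$ is conjugate in $\mathrm{Out}(\Pi)$ to a subgroup of $\Gamma_{g,[m]}$.*
3. *If $m\geq1$, then $G$ is conjugate in $\mathrm{Out}(\Pi)$ to a subgroup of $\mathrm{Out}(\pi)$.*

Thus every torsion element of $\check\Gamma_{g,[m]}$ has branch data in the sense of [CM], and for $g\geq2$ it satisfies Wiman's bound $4g+2$. These results fall short of a full answer to the question of [LS]: we do not prove that $G$ is conjugate to stack inertia inside $\widehat\Gamma_{g,[m]}$ or $\check\Gamma_{g,[m]}$ itself.

The proof first constructs profinite braids that commute with $G$. On a suitable branched covering, one of them conjugates the diagonal action on $p$ copies of the surface to an action that permutes the copies. The latter action is induced from a smaller group, which allows an induction (Section 3). Fixed points are removed in Section 4. Section 5 returns to the original surface by counting homomorphisms to finite groups.

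Simplifying monodromy after stabilization is a classical idea for actions by diffeomorphisms [Li, DT]. The cube in Section 3.3 is borrowed from embedding calculus [We].

## 2. Profinite actions, markings, Smith theory

In this section we define the actions to be studied and recall the cohomological results we use.

### 2.1. Profinite actions, gluing

Surfaces are oriented and of finite type. They may have punctures and boundary, and their components have negative Euler characteristic $\mathrm{eu}$. The boundary is subdivided by a finite set $Y$ that meets every circle.

Let $\Gamma(S)$ be the group of isotopy classes of orientation-preserving diffeomorphisms of $(S,Y)$. It may permute punctures and circles, and it acts on $\partial S$ through a finite group. For a finite set $W$ of interior points, $\Gamma(S,W)$ is the subgroup of $\Gamma(S\smallsetminus W)$ that preserves $W$. We write $B_W$ and $P_W$ for the braid group and the pure braid group, and $\Pi=\Pi(S)$ for the profinite fundamental group.

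Throughout, $\overline\Gamma$ denotes one of two completions. The first is the profinite completion. The second is the congruence completion: the closure of $\Gamma(S)$ in the automorphism group of the profinite fundamental groupoid on $Y$, or in $\mathrm{Out}(\Pi)$ if $\partial S=\emptyset$. The following standard facts hold for both.

- For connected $S$, the Birman sequence $1\to\widehat B_W\to\overline\Gamma(S,W)\to\overline\Gamma(S)\to1$ is exact. See [An] for the profinite case and [HM], [Bo1, §4] for the congruence case.
- The homomorphisms given by gluing, by filling punctures and by lifting to finite coverings extend to the completions.
- Replacing punctures by circles with $n$ vertices gives an extension by copies of $\widehat{\mathbb Z}$. Its class is $n$ times the class for one vertex, so it splits over any subgroup of order $n$.

**Definition 2.1.** Let $G$ be a finite group. A *$G$-surface* is a surface $S$ with a homomorphism $\rho:G\to\overline\Gamma(S)$. It is *geometric* if $\rho$ is conjugate to a homomorphism into $\Gamma(S)$. If $S$ is connected, the Birman sequence of a base point $*$ pulls back to an extension
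$$1\to\Pi\to E=E(S)\to G\to1 .$$
We say that $S$ is *faithful* if $G\to\mathrm{Out}(\Pi)$ is injective, and *free* if $E$ is torsion-free. For $H\subset G$, we write $E_H$ for the preimage of $H$ in $E$.

A free $G$-surface is faithful, and $G$ acts freely on its boundary. If it is also geometric, then by [Ke] it is conjugate, on the interior, to a free action by diffeomorphisms.

An *honest* surface is a compact surface with a free orientation-preserving action of $G$ by diffeomorphisms. Here we allow annuli as components, but not discs. Copies of a $G$-surface can be glued to an honest surface along an equivariant identification of boundary circles, and the result is a $G$-surface.

**Lemma 2.2.** *Gluing an honest surface to geometric $G$-surfaces gives a geometric $G$-surface. Gluing it to free $G$-surfaces gives a free $G$-surface, if the result is connected.*

*Proof.* After multiplication by a discrete mapping class, a conjugating element acts trivially on the boundary. It then extends by the identity. For the second claim, van Kampen's theorem writes $E$ as the fundamental group of a finite graph of torsion-free profinite groups. A finite subgroup of such a group is conjugate into a vertex group [ZM]. ∎

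### 2.2. Markings

Let $S$ be a connected $G$-surface. A *marking* is a finite set $W\subset S$ with a lift $s:G\to\overline\Gamma(S,W)$ of $\rho$. An *isomorphism* of markings is a profinite braid that conjugates one lift to the other.

A marking makes $S\smallsetminus W$ a $G$-surface. The kernel of $E(S\smallsetminus W)\to E(S)$ is
$$K_W=\ker\big(\Pi(S\smallsetminus W)\to\Pi\big),$$
which has cohomological dimension at most $1$. Hence $S\smallsetminus W$ is free whenever $S$ is. It is also faithful whenever $S$ is.

Let $\widetilde W$ be the profinite set of paths in $S$ from $*$ to $W$. It is a free $\Pi$-set with quotient $W$. The limit of the residue sequences of the finite coverings of $S$ gives a natural isomorphism
$$H^1(K_W,\mathbb F_p)=\{\text{continuous functions }\widetilde W\to\mathbb F_p\}.\tag{2.1}$$

Recording the homotopy class of each strand defines a surjection $\widehat B_W\to\mathrm{Aut}_\Pi(\widetilde W)$. We denote its kernel by $N_W=N_W(S)$. Modulo $N_{W\cup *}$, a mapping class that preserves $W$ and $*$ is the same as an element of $\overline\Gamma(S,*)$ together with a compatible semilinear bijection of $\widetilde W$. Dividing by $\Pi$ gives a bijection
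$$\{\text{lifts }\bar s:G\to\overline\Gamma(S,W)/N_W\text{ of }\rho\}\longleftrightarrow\{\text{actions of }E\text{ on }\widetilde W\text{ extending that of }\Pi\}.\tag{2.2}$$

### 2.3. Cohomological tools

Let $p$ be a prime and let $C$ be cyclic of order $p$. We use three known theorems.

- **Serre** [Se]. If a profinite group has no element of order $p$ and has an open subgroup of finite $\mathrm{cd}_p$, then it has the same $\mathrm{cd}_p$ as that subgroup.
- **Scheiderer** [Sc], in the form given in [BZ, §3]. Let $R$ be a profinite group with finite $\mathrm{vcd}_p$, finite cohomology on finite $\mathbb F_p$-modules, and no subgroup $C\times C$. Then for finite $M$ and $n>\mathrm{vcd}_pR$, restriction is an isomorphism $H^n(R,M)\to\prod_TH^n(N_R(T),M)$. Here $T$ runs over the conjugacy classes of subgroups of order $p$, which are therefore finite in number.
- **Boggi–Zalesskii** [BZ, Theorem A]. Let $\Lambda$ be a good residually finite group with finite virtual cohomological dimension and finite cohomology on finite modules. Then the centralizer in $\widehat\Lambda$ of a finite $p$-subgroup of $\Lambda$ is the closure of its centralizer in $\Lambda$.

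**Lemma 2.3.** *Let $1\to N\to R\to C\to1$ be an extension of profinite groups with $\mathrm{cd}_pN<\infty$. Suppose that $H^q(N,\mathbb F_p)$ is a free $\mathbb F_p[C]$-module for all $q>0$. Then the extension splits, and all splittings are conjugate under $N$.*

*Proof.* By the Hochschild–Serre spectral sequence, inflation $H^n(C,\mathbb F_p)\to H^n(R,\mathbb F_p)$ is bijective for large $n$. So $\mathrm{cd}_pR=\infty$, and Serre's theorem gives a complement to $N$. Restriction to any complement is bijective in large degrees.

Suppose that two complements $T,T'$ are not conjugate. They remain non-conjugate in a finite quotient $Q$ into which both inject. On $Q/T$, the group $T'$ acts freely, while $T$ has a fixed point. Put $d=(p-1)[Q:T]/p$. The mod $p$ Chern class $c_d$ of $\mathbb C[Q/T]$ is then non-nilpotent on $T'$ and zero on $T$. Its high powers give a contradiction. ∎

## 3. Equivariant braids, stabilization of free actions

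In this section $G$ is a finite solvable group. We show that a free $G$-surface has a free orbit, unique up to isomorphism, which can be moved equivariantly along any path. We use such a motion to make the action geometric.

**Theorem 3.1.** *Let $S$ be a connected free $G$-surface and let $Z$ be a set of $|G|$ points. Let $\bar s$ be a lift as in (2.2) for which $\widetilde Z$ is an $E$-torsor. Then:*

*(a) $\bar s$ lifts to a marking $s$;*

*(b) any two such lifts are conjugate under $N_Z$;*

*(c) the centralizer of $s(G)$ in $N_Z$ is trivial.*

So a marking by one free orbit exists and is unique up to isomorphism. Its automorphism group is $\mathrm{Aut}_E(\widetilde Z)\cong E$. The group $\widehat P_Z^{\,G}$ of its pure automorphisms maps isomorphically to $\Pi$ by any one strand.

**Theorem 3.2.** *Let $S$ be a connected compact free $G$-surface with non-empty boundary.*

*(i) Suppose that $G$ permutes the boundary circles freely, and let $O$ be one orbit of circles. Then an honest surface can be glued to $|G|$ copies of $S$, along the copies of $O$, so that the result is connected and geometric and has a non-empty, freely permuted set of boundary circles.*

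*(ii) In general, the same conclusion holds with $|G|^2$ copies of $S$, glued along their whole boundary.*

Part (ii) follows from (i). Indeed, let $\gamma_1,\dots,\gamma_r$ be the monodromies of the covering $\partial S\to\partial S/G$. Take a planar surface with $r|G|+1$ boundary circles. It has a $G$-covering with monodromy $\gamma_i^{-1}$ on $|G|$ of the circles for each $i$, and trivial monodromy on the last circle. Glue $|G|$ copies of $S$ to this covering and apply (i).

We prove the two theorems together by induction on $|G|$. Both are clear for $G=1$. Let $H$ be the kernel of a surjection $\alpha:G\to\mathbb F_p$, put $C=G/H$, and assume both theorems for $H$.

### 3.1. Existence and uniqueness of a free orbit

*Proof of Theorem 3.1(a) and (b).* Let $Z_1,\dots,Z_p$ be the $H$-orbits in $Z$. Apply Theorem 3.1 for $H$ to the surfaces $S\smallsetminus Z_{<j}$ in turn. We find that $H$ has markings with underlying $H$-set $Z$, and that they are all conjugate under $\widehat P_Z$.

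Fix one of them, and let $B^j$ be the centralizer of $H$ in $\widehat P_{Z_{\leq j}}$. There are exact sequences
$$1\to\Pi(S\smallsetminus Z_{<j})\to B^j\to B^{j-1}\to1 .\tag{3.1}$$
Surjectivity on the right holds because the marking $Z_j$ of $S\smallsetminus Z_{<j}$ is unique up to a pure braid. It follows that $B^p$ maps onto the group $\Pi^p$ of those automorphisms of the $E_H$-set $\widetilde Z$ that fix $Z$. Therefore $\bar s|_H$ has a lift $s_H$, and this lift is unique up to conjugation by $N_Z$. From now on we use $s_H$ to define the groups $B^j$.

Put $N=B^p\cap N_Z$. By (3.1), $N$ is an iterated extension of the groups $K_{Z_{<j}}$ for $2\leq j\leq p$, so $\mathrm{cd}_pN<\infty$. Let $\mathcal N$ be the normalizer of $s_H(H)$ in the preimage of $\bar s(G)$ in $\overline\Gamma(S,Z)$. It maps onto $G$, by the uniqueness of $s_H$. We obtain an extension
$$1\to N\to\mathcal N/s_H(H)\to C\to1 .$$
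Its splittings correspond to the lifts of $\bar s$ that extend $s_H$. Now (a) and (b) follow from Lemma 2.3 and the next lemma. ∎

**Lemma 3.3.** *The $\mathbb F_p[C]$-module $H^q(N,\mathbb F_p)$ is free for $q>0$.*

*Proof.* The group $E$ is torsion-free. By compactness there is an open characteristic subgroup $\Pi'\subset\Pi$ such that every element of order $p$ of $G'=E/\Pi'$ lies in $H'=E_H/\Pi'$. Let $S'\to S$ be the corresponding covering. The preimage $Z'$ of $Z$ is a $G'$-torsor, and its $H'$-orbits are the preimages $Z'_j$ of the $Z_j$.

Call a non-empty subset $J\subset Z'$ a *block* if it meets each $Z'_j$ at most once. Lifting braids to $S'$ and keeping only the strands in $J$ defines a homomorphism $N\to N_J(S')$. Let $T_J$ be the image of $H^{|J|-1}(N_J(S'),\mathbb F_p)$ in $H^*(N,\mathbb F_p)$.

Elements of $\mathcal N$ lift to $S'$, and their lifts act on $Z'$ through $G'$. The deck transformations and the lifts of $s_H(H)$ commute with the lifted group $N$. Hence $T_J$ depends only on the $H'$-orbit of $J$, and $C=G'/H'$ permutes the spaces $T_J$ as it permutes these orbits.

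A *system* $\mathcal J$ is a set of $H'$-orbits of blocks such that each $Z'_j$ is met by exactly one of them. Let $V_{\mathcal J}$ be the cup product of the corresponding spaces $T_J$. We claim that
$$H^*(N,\mathbb F_p)=\bigoplus_{\mathcal J}V_{\mathcal J}.\tag{3.2}$$

Choose $z_j\in Z'_j$, and take its image in $S$ as the base point for $K_{Z_{<j}}$. Let $w\in Z'_{<j}$. Under (2.1), the space $T_{\{z_j,w\}}$ restricts isomorphically to the functions supported on those paths whose lift from $z_j$ ends at $w$. As $w$ varies, these restrictions give a direct sum decomposition of $H^1(K_{Z_{<j}},\mathbb F_p)$. The Leray–Hirsch theorem yields
$$H^*(N,\mathbb F_p)=\bigotimes_{j=2}^p\Big(\mathbb F_p\oplus\bigoplus_{w\in Z'_{<j}}T_{\{z_j,w\}}\Big).$$

Each summand of the expanded product corresponds to a forest on $\{1,\dots,p\}$, in which every vertex has at most one smaller neighbour and every edge is labelled by an $H'$-orbit of pairs. Each tree of the forest lifts to a block, unique up to $H'$. So the summand determines a system $\mathcal J$ and lies in $V_{\mathcal J}$. Conversely, the same computation for $N_J(S')$ shows that $T_J$ is spanned by the products along such trees on $J$. Thus $V_{\mathcal J}$ is exactly the sum of the summands that determine $\mathcal J$. This proves (3.2).

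Suppose that $C$ fixes $\mathcal J$. Since $p$ is prime, either all its blocks are singletons, or $\mathcal J$ is the orbit of a single block $J$ with $p$ elements. In the first case $V_{\mathcal J}$ has degree $0$. In the second case the stabilizer of $J$ in $G'$ maps onto $C$ and meets $H'$ trivially, which the choice of $\Pi'$ excludes. So $C$ permutes the summands of positive degree freely. ∎

### 3.2. Diagonal action, induced action

**Lemma 3.4.** *Let $S$ be as in Theorem 3.2(i), with at least one boundary orbit other than $O$. Suppose that $S$ is geometric as an $H$-surface. Let $\widetilde D$ be a sphere with $p$ holes. Then the $G$-surface obtained by gluing $G\times\widetilde D$ to $p$ copies of $S$ along the copies of $O$ is geometric.*

*Proof.* Let $D$ be a disc containing an arc from a point $z$ to a point $z'$. Cap the circles of $O$ with $G\times D$. This gives a surface $S^+$, with boundary vertices $Y^+$ and a marking $Z\cup Z'=Gz\cup Gz'$.

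Intersection with the $|G|$ arcs defines a $G$-invariant homomorphism $\beta$ from the fundamental groupoid of $S^+\smallsetminus(Z\cup Z')$ on $Y^+$ to $\mathbb F_p$. The associated branched covering of $S^+$ is
$$\widetilde S=(S\times\mathbb F_p)\cup(G\times\widetilde D).$$

For a function $b:Y^+\to\mathbb F_p$, let $db$ send a path from $y$ to $y'$ to $b(y')-b(y)$. A mapping class $\varphi$ with $\beta\circ\varphi=\beta+db$ has a lift $(\varphi,b)$ to $\widetilde S$, which sends $(y,i)$ to $(\varphi y,\,i+b(y))$. Such pairs form a subgroup of finite index in $\mathbb F_p^{Y^+}\rtimes\Gamma(S^+,Z\cup Z')$, so lifting extends to the completions. The action in the statement is $\gamma\mapsto(\gamma,0)$. We compare it with the action $\gamma\mapsto(\gamma,\alpha(\gamma))$.

*The second action is geometric.* It is honest on $G\times\widetilde D$, so by Lemma 2.2 we need only consider $S\times\mathbb F_p$. We may assume that $\rho(H)\subset\Gamma(S)$. Choose $\gamma_i\in G$ with $\alpha(\gamma_i)=i$, and conjugate by the element that acts as $\rho(\gamma_i)^{-1}$ on the $i$-th copy. Then $\gamma$ maps copy $i$ to copy $j=i+\alpha(\gamma)$ by $\rho(\gamma_j^{-1}\gamma\gamma_i)$. This element lies in $\rho(H)$ and is therefore discrete.

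*The two actions are conjugate.* Since $G$ permutes the circles of $\partial S$ freely, there is an $\mathbb F_p$-valued function $a$ on the set of circles with $a(\gamma c)=a(c)+\alpha(\gamma)$. The class
$$u=\sum_c a(c)[c]\in H_1(S,\mathbb F_p)$$
is $G$-invariant, because $\sum_c[c]=0$.

By Serre's theorem $\mathrm{cd}_pE(S)\leq1$, so the functor $H_1(E(S),-)$ is left exact. Apply it to the exact sequence $0\to\mathbb F_p\to\mathbb F_p[G]\to\bigoplus_{\gamma}\mathbb F_p[G]$, whose last map has the components $\gamma-1$. We find that the transfer $H_1(E(S),\mathbb F_p)\to H_1(S,\mathbb F_p)^G$ is onto. Let $x\in E(S)$ have transfer $u$.

Now $S^+\smallsetminus Z'$ is a free $G$-surface with the same group $E(S)$, and $Z$ is a marking of it by a free orbit. View $x$ as an automorphism of the torsor $\widetilde Z$. By Theorem 3.1(b) for $G$, it lifts to a braid $\theta$ of $Z$ in $S^+\smallsetminus Z'$ that commutes with $G$. The sum of the strands of $\theta$ is the transfer of $x$, that is, $u$.

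All points of $Z$ have the same residue for $\beta$. Hence any braid of $Z$ changes $\beta$, up to a fixed sign, by the intersection number with the sum of its strands. This is clear for discrete braids and extends by continuity. Intersection with $u$ is $\pm da$. After replacing $\theta$ by $\theta^{-1}$ if necessary, we get $\beta\circ\theta=\beta+da$. Since $\theta$ fixes $Y^+$ and commutes with $G$,
$$(\theta,a)\,(\gamma,0)\,(\theta,a)^{-1}=(\gamma,\ a\circ\gamma-a)=(\gamma,\alpha(\gamma)).\qquad∎$$

*Proof of Theorem 3.2(i).* Glue $G\times(\text{four-holed sphere})$ to $S$ along $O$. This replaces $O$ by three orbits $O_1,O_2,O_3$.

Apply the theorem for $H$ to the enlarged surface and to one $H$-orbit in $O_1$. We obtain an honest $H$-surface $\Sigma$. Glue $G\times_H\Sigma$ to $|H|$ copies of the enlarged surface, along the copies of $O_1$.

The result is a connected free $G$-surface whose boundary circles are freely permuted. As an $H$-surface, it is a geometric surface with an honest surface glued on, so it is geometric. Apply Lemma 3.4 to one copy of $O_2$. ∎

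### 3.3. Automorphisms of a free orbit

It remains to prove Theorem 3.1(c), which says that $\widehat P_Z^{\,G}\to\Pi$ is injective.

*Proof of (c) when $S$ is not closed.* The statement depends only on the interior of $S$, so we may take $S$ compact. By Theorem 3.2(ii), $S$ is an invariant, $\pi_1$-injective subsurface of a free geometric $G$-surface with boundary. The induced map of groups $\widehat P_Z$ is injective. This follows strand by strand from M. Hall's theorem that finitely generated subgroups of free groups are virtual retracts. So we may assume that $G$ acts freely on $S$ by diffeomorphisms. By (b), we may also assume that $Z$ is an orbit.

Let $\mathcal X$ be the space of $H$-equivariant injections of $G$ into the interior of $S$. It is an aspherical manifold, and $\pi_1\mathcal X$ is an iterated extension of the free groups $\pi_1(S\smallsetminus Z_{<j})$. Comparing with (3.1), we see that $B^p$ is the profinite completion of $\pi_1\mathcal X$.

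The group $C$ acts on $\mathcal X$, and its fixed locus is the interior of $S$. By classical Smith theory, the fixed set of $C$ in the universal covering of $\mathcal X$ is connected. Hence $(\pi_1\mathcal X)^C$ is the image of $\pi_1S$. The theorem of Boggi–Zalesskii, applied to $\pi_1\mathcal X\rtimes C$, shows that $\widehat P_Z^{\,G}=(B^p)^C$ is the image of $\Pi$. The map from $\Pi$ is a section of the projection to one strand, so that projection is injective. ∎

We reduce the closed case to this one. Let $W_1,\dots,W_n$ be $H$-stable sets which, together with $Z$, form a marking of a free $H$-surface $S$. For $I\subset\{1,\dots,n\}$ put $S_I=S\smallsetminus\bigcup_{i\in I}W_i$, and let $B^j_I$ be the group $B^j$ of $S_I$. We call a cube of complexes *acyclic* if its total complex is acyclic.

**Lemma 3.5.** *Let $n>j$ and let $M$ be a finite $\mathbb F_p[B^j_\emptyset]$-module. Then the cube $I\mapsto R\Gamma(B^j_I,M)$ of continuous cochain complexes is acyclic.*

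*Proof.* We use induction on $j$. For $j=0$ the cube is constant. For $j>0$ put $\Phi_I=\Pi(S_I\smallsetminus Z_{<j})$. By (3.1),
$$R\Gamma(B^j_I,M)=R\Gamma\big(B^{j-1}_I,R\Gamma(\Phi_I,M)\big),$$
and standard resolutions make this functorial in $I$.

By the residue sequence, the cone of $R\Gamma(\Phi_\emptyset,M)\to R\Gamma(\Phi_I,M)$ has cohomology only in degree $1$. That cohomology is $\bigoplus_{i\in I}M_i$, where $M_i$ is the finite $B^{j-1}_{\{i\}}$-module obtained for $I=\{i\}$.

Our cube is therefore an iterated extension of shifts of cubes of two kinds. The first kind is $I\mapsto R\Gamma(B^{j-1}_I,H^q(\Phi_\emptyset,M))$. The second kind is zero for $i\notin I$ and equals $R\Gamma(B^{j-1}_I,M_i)$ for $i\in I$, so it is an $(n-1)$-cube over the surface $S_{\{i\}}$. Both kinds are acyclic by induction. ∎

*Proof of (c) when $S$ is closed.* By (a) we can add $n=p+1$ free $G$-orbits $W_i$ to the marking $Z$. Write $B_I=B^p_I$ and $D_I=B_I^C$.

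For $I\neq\emptyset$ we know that $D_I=\Pi(S_I)$. The resulting maps $\Pi(S_I)\to D_\emptyset$ are compatible. They kill the loops around $W_i$, as one sees by passing through $S_{\{i'\}}$ with $i'\neq i$. So they factor through a section $\Pi\to D_\emptyset$, and we must show that this section is onto.

Let $M$ be a finite $\mathbb F_p[B_\emptyset\rtimes C]$-module, and consider the map of cubes
$$R\Gamma(B_I\rtimes C,M)\to R\Gamma(\Pi(S_I)\times C,M).$$
Both cubes are acyclic, by Lemma 3.5 for $j=p$ and $j=1$ and the Hochschild–Serre spectral sequence. By (b), the group $B_I\rtimes C$ has a single conjugacy class of subgroups of order $p$, with normalizer $D_I\times C$. By Scheiderer's theorem, the map of cubes is an isomorphism on cohomology in large degrees for every $I\neq\emptyset$. Acyclicity gives the same for $I=\emptyset$. A further application of Scheiderer's theorem shows that
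$$H^q(D_\emptyset\times C,M)\to H^q(\Pi\times C,M)$$
is bijective for large $q$.

Take for $M$ the functions on $B_\emptyset/U$, where $U$ is open, normal and $C$-stable. The functions on $D_\emptyset/(D_\emptyset\cap U)$ form a direct summand $M_0$ of $M$ over $D_\emptyset\times C$, and $C$ acts trivially on $M_0$. By the Künneth formula, $M_0^{D_\emptyset}=M_0^\Pi$. So $\Pi$ maps onto $D_\emptyset/(D_\emptyset\cap U)$ for every such $U$. ∎

This completes the induction.

## 4. Fixed points, branch data

In this section $S$ is a faithful connected $G$-surface without boundary. Torsion elements of $E$ play the role of fixed points. We remove them equivariantly, which reduces Theorems A and B to the free case.

### 4.1. Removal of a fixed point

**Lemma 4.1.** *The normalizer in $E$ of the inertia group of a puncture is procyclic. Every finite subgroup of $E$ is cyclic.*

*Proof.* The normalizer contains the inertia group $\widehat{\mathbb Z}$ as a central open subgroup. So it suffices to show that the normalizer is torsion-free. Suppose that it contains an element $t$ of prime order $p$. Replace $E$ by $\Pi\rtimes C$, where $C=\langle t\rangle$.

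The residues of a class in $H^1(\Pi,\mathbb F_p)$ sum to zero. Hence the composite
$$H^2(E,\mathbb F_p)\to H^1\big(C,H^1(\Pi,\mathbb F_p)\big)\to H^1\big(C,\mathbb F_p[\text{punctures}]\big)\xrightarrow{\ \Sigma\ }H^1(C,\mathbb F_p)$$
vanishes. This composite is a sum over the punctures $c$ fixed by $C$. The term of $c$ factors through $H^2(E_c,\mathbb F_p)$, where $E_c$ is the normalizer of an inertia group at $c$. That term is zero if $E_c$ is procyclic. Otherwise $E_c=\overline{\langle i_c\rangle}\times T_c$, where $i_c$ is a positive loop around $c$ and $T_c$ has order $p$.

Let $A$ be the set of those $c$ for which $T_c$ is conjugate to $C$. It is non-empty by assumption. For $c\in A$, choose $E_c$ so that $T_c=C$; then $i_c$ lies in the fixed subgroup $\Pi^t$.

Let $\phi\in H^1(\Pi^t,\mathbb F_p)$, and let $v$ generate $H^1(C,\mathbb F_p)$. By Scheiderer's theorem, some class in $H^2(E,\mathbb F_p)$ restricts to $\phi\otimes v$ on $\Pi^t\times C$, and to zero on the normalizers of the other classes of subgroups of order $p$. For this class the vanishing above reads $\sum_{c\in A}\phi(i_c)=0$.

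We finish with a covering argument, as in [Sn, Proposition I.2]. Let $V\supset\Pi^t$ be an open subgroup of $\Pi$, with covering $S_V\to S$. The $i_c$ are loops around punctures of $S_V$, and these punctures are unramified over distinct punctures of $S$. The sum of the $i_c$ vanishes in $H_1(S_V,\mathbb F_p)$, so $S_V$ has no other puncture. Therefore $V=\Pi$. It follows that $\Pi^t=\Pi$, which contradicts faithfulness.

A finite subgroup of $E\subset\overline\Gamma(S,*)$ acts faithfully on $S\smallsetminus *$ and fixes the puncture $*$. By the first claim it is a quotient of a procyclic group. ∎

**Lemma 4.2.** *Let $W$ be a marking and let $t\in E$ have prime order $p$. If $t$ has no fixed point in $\widetilde W$, it lifts to an element of order $p$ of $E(S\smallsetminus W)$, uniquely up to conjugation by $K_W$. Otherwise it has no such lift.*

*Proof.* The first claim follows from (2.1) and Lemma 2.3.

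Suppose that $t$ has a fixed point. By Lemma 4.1, the preimage of $\langle t\rangle$ in $E(S\smallsetminus W)$ contains a $p$-th root of a loop around a point of $W$. The constant function $1$ in (2.1) is an invariant homomorphism $K_W\to\mathbb F_p$ that is non-zero on this loop. If the preimage were a semidirect product, this homomorphism would extend to it and would vanish on $p$-th powers. This is a contradiction. ∎

**Lemma 4.3.** *Let $H\subset G$ be a solvable normal subgroup of prime index $p$ that acts freely. Then $E$ has finitely many conjugacy classes of subgroups $T$ of order $p$. For each $T$ there is a marking $W$ with $\widetilde W\cong E/T$. It is unique up to isomorphism, and its automorphism group is $N_E(T)/T$. The classes for $S\smallsetminus W$ correspond bijectively to the classes for $S$ other than that of $T$.*

*Proof.* Finiteness follows from Scheiderer's theorem.

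The $E$-set $E/T$ defines a lift $\bar s$ by (2.2), and it is an $E_H$-torsor. By Theorem 3.1, the group $N_W$ acts simply transitively on the lifts of $\bar s|_H$. So the normalizer of such a lift, in the preimage of $\bar s(G)$, maps isomorphically to $G$. Hence each lift of $\bar s|_H$ extends uniquely to $G$, and every isomorphism of $E$-sets lifts uniquely to an isomorphism of markings.

The last claim is Lemma 4.2. ∎

In this situation, removing one orbit for each class makes the action of $G$ free.

### 4.2. Lefschetz formula, ramification locus

Let $L_\ell(\gamma,S)$ be the alternating trace of $\gamma$ on $H^*(S,\mathbb Q_\ell)$.

**Lemma 4.4.** *Let $G$ be solvable and let $W$ be a marking such that $S\smallsetminus W$ is free. Then $L_\ell(\gamma,S)=|W^\gamma|$ for all $\gamma\neq1$ and all $\ell$.*

*Proof.* By adding a free orbit we may assume that $W\neq\emptyset$. The residue sequence gives $L_\ell(\gamma,S)=L_\ell(\gamma,S\smallsetminus W)+|W^\gamma|$.

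Replace the punctures of $S\smallsetminus W$ by circles and apply Theorem 3.2(ii). The element $\gamma$ has Lefschetz number zero on the glued surface, on the honest part and on the gluing circles, because up to conjugacy it acts on each of them by a diffeomorphism without fixed points. The Mayer–Vietoris sequence gives $|G|^2L_\ell(\gamma,S\smallsetminus W)=0$. ∎

Let $\gamma$ have prime order $p$. Lemmas 4.3 and 4.4, applied to $\langle\gamma\rangle$, give
$$L_\ell(\gamma,S)=\#\{\Pi\text{-conjugacy classes of lifts of }\gamma\text{ of order }p\text{ in }E\}.\tag{4.1}$$

**Lemma 4.5.** *If $t\in E$ has prime order $p$, then $\Pi^t=1$.*

*Proof.* Otherwise, choose an open characteristic subgroup $V\subset\Pi$ and an element $y\in\Pi^t$ whose image in $\Pi/V$ has prime order $\ell$. Put $U=V\langle y\rangle$. Open subgroups of $\Pi$ have trivial centralizer in $\mathrm{Aut}(\Pi)$. So $U\langle t\rangle/V$ acts faithfully on the covering $S_V$, and $\langle t\rangle$ acts faithfully on $S_U$.

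Let $\mathcal T$ be the finite set of $V$-conjugacy classes of elements of order $p$ in $Ut$. By (4.1), $L_\ell(t,S_U)$ is the number of orbits of $U/V$ on $\mathcal T$. The class of $t$ is fixed by $U/V$, so
$$\ell\,L_\ell(t,S_U)>|\mathcal T| .$$
We show that the two sides are equal, which is a contradiction.

If $\ell=p$, averaging over $U/V$ and applying (4.1) gives $p\,L_p(t,S_U)=\sum_{j=0}^{p-1}L_p(ty^j,S_V)=|\mathcal T|$.

If $\ell\neq p$, every element of order $p$ of $Ut$ lies in $Vt$, so $|\mathcal T|=L_\ell(t,S_V)$. This number is the alternating Brauer character of $t$ on $H^*(V,\mathbb F_\ell)=H^*(U,\mathbb F_\ell[U/V])$. As a $U\langle t\rangle$-module, $\mathbb F_\ell[U/V]$ has $\ell$ composition factors, all trivial. Hence $L_\ell(t,S_V)=\ell\,L_\ell(t,S_U)$. ∎

**Proposition 4.6.** *Let $G$ be solvable. There is a marking $R$, all of whose points have non-trivial stabilizer, such that $S\smallsetminus R$ is free. It is unique up to a unique isomorphism.*

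*Proof.* We use induction on $|G|$. Let $H$ be a normal subgroup of prime index, with its marking $R_H$. By uniqueness, the normalizer of the lift of $H$ in the preimage of $\rho(G)$ in $\overline\Gamma(S,R_H)$ maps isomorphically to $G$. So $R_H$ extends uniquely to a marking for $G$. Applying Lemma 4.3 repeatedly to $S_1=S\smallsetminus R_H$ gives existence.

Now let $R$ be any marking as in the statement. Let $R'$ consist of its points with non-trivial stabilizer in $H$. By Lemma 4.2, $H$ acts freely on $S\smallsetminus R'$. So $R'$ is uniquely isomorphic to $R_H$.

Each remaining orbit of $R$ is of the kind considered in Lemma 4.3. By Lemma 4.2, every class of subgroups $T\subset E(S_1)$ occurs for some orbit. It occurs only once, because it disappears when that orbit is removed. Order the classes and add the orbits one at a time. Lemma 4.3 determines each orbit up to isomorphism. The isomorphism is unique: $N_E(T)/T$ is finite by Lemma 4.5 and embeds in the torsion-free group $E_H$, so it is trivial. ∎

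*Proof of Theorem A.* Let $S$ have type $(g,m)$. Remove the marking $R$ and one free orbit, and replace all punctures by circles. This gives a connected compact free $G$-surface $S^\circ$ with non-empty boundary. Apply Theorem 3.2(ii). ∎

*Proof of Theorem B.* Let $t\in E$ have prime order. By Lemmas 4.5 and 4.1, the normalizer of $\langle t\rangle$ is finite and cyclic. It is the only maximal finite subgroup of $E$ that contains $t$, and it is its own normalizer.

Let $\mathcal R$ be the set of non-trivial maximal finite subgroups of $E$, with $E$ acting by conjugation. Then $\Pi$ acts freely on $\mathcal R$, and every non-trivial torsion element of $E$ has exactly one fixed point in $\mathcal R$. Hence, for $\gamma\neq1$, the points of $\mathcal R/\Pi$ fixed by $\gamma$ correspond to the $\Pi$-conjugacy classes of lifts of $\gamma$ of finite order.

Let $R$ be the marking of Proposition 4.6 for the group $\langle\gamma\rangle$. We check that $\widetilde R$ has the same two properties as $\mathcal R$. Let $\delta\in\langle\gamma\rangle$ have prime order. By Lemma 4.2, the set $R^\delta$ maps onto the set of classes of lifts of $\delta$ of finite order. This map is bijective, by Lemma 4.4 and (4.1). By Lemma 4.5, each such lift therefore has exactly one fixed point in $\widetilde R$. The same follows for every non-trivial torsion element of $E_{\langle\gamma\rangle}$, since it commutes with a power of itself of prime order. Consequently
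$$L_\ell(\gamma,S)=|R^\gamma|=|(\mathcal R/\Pi)^\gamma| .$$

Let $X$ be the disjoint union of $\mathcal R/\Pi$ and the $m$ punctures. It is finite, and its stabilizers are cyclic by Lemma 4.1. The residue sequence gives the trace formula.

The space $H^1(S_g,\mathbb Q_\ell)^G$ is symplectic, so it has even dimension $2h$. Averaging the traces over $G$ gives the Riemann–Hurwitz formula. The least positive value of $2h-2+\sum(1-e_i^{-1})$ is $1/42$, which gives the bound. ∎

## 5. Counting coverings, realization on the original surface

We now use Theorem 3.2 to compute the finite quotients of $E$, and deduce Theorem C.

Let $S$ be a connected free $G$-surface with $r$ orbits of boundary circles or punctures, whose stabilizers have orders $e_1,\dots,e_r$. By Lemma 4.1, the positive loop around a member of the $i$-th orbit has a unique $e_i$-th root $c_i\in E$. The images of the $c_i$ in $G$ are the *branch data*. For a finite group $Q$ and irreducible characters $\chi_i$ of $Q$, put
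$$z_S(\chi_1,\dots,\chi_r)=\frac1{|Q|}\sum_{\phi:E\to Q}\ \prod_i\chi_i(\phi(c_i)).$$

We use two classical facts. First, gluing two boundary orbits amounts to giving them the same character and summing over it. This follows from van Kampen's theorem and the orthogonality relations. Second, suppose that the action is geometric or honest, with connected quotient. Then the Frobenius–Mednykh formula says that $z_S$ vanishes unless all the $\chi_i$ are equal, and that
$$z_S(\chi,\dots,\chi)=\big(|Q|/\chi(1)\big)^{-\mathrm{eu}(S)/|G|}.$$

**Proposition 5.1.** *Let $G$ be solvable and let $S$ be a connected compact free $G$-surface with non-empty boundary. Then $z_S$ vanishes unless all the $\chi_i$ are equal. Moreover*
$$z_S(\chi,\dots,\chi)=\zeta_\chi\big(|Q|/\chi(1)\big)^{-\mathrm{eu}(S)/|G|},$$
*where $\zeta_\chi$ is a root of unity and $\zeta_1=1$.*

*Proof.* Glue to the $i$-th boundary orbit an honest collar punctured along one free orbit, and give the new orbit the character $\psi$. This multiplies $z_S$ by $|Q|/\psi(1)$ if $\psi=\chi_i$, and by $0$ otherwise. By Theorem 3.1 the marking obtained does not depend on $i$, up to isomorphism. This proves the first claim.

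Now apply the gluing rule to the surface of Theorem 3.2(ii), and give its boundary the character $\chi$. That surface is connected, so every gluing orbit must carry $\chi$. It is also geometric, and Euler characteristics add. Hence $\zeta_\chi^{|G|^2}=1$. Finally $\zeta_1>0$. ∎

*Proof of Theorem C.* Apply Proposition 5.1 to $S^\circ$, and put $E^\circ=E(S^\circ)$. By Theorem B, $\mathrm{eu}(S^\circ)/|G|=2-2h-r$. If $m\geq1$, number the orbits so that $c_r$ belongs to one of the $m$ marked points. The group $E$ of the original surface is the quotient of $E^\circ$ by the relations $c_i^{e_i}=1$, where $i$ runs over the added orbits.

Let $\Phi$ be the fundamental group of a surface of genus $h$ with $r$ boundary loops $d_1,\dots,d_r$. Take $\chi_r=1$ in Proposition 5.1. It shows that $E^\circ$ and $\widehat\Phi$ have equally many homomorphisms to any finite group with prescribed conjugacy classes for the first $r-1$ boundary elements. By induction on the order of the finite group, the same holds for surjections.

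Both groups are finitely generated. Apply the count of surjections, in both directions, to their quotients by the intersection of all open subgroups of index at most $n$. Passing to the limit over $n$, we obtain an isomorphism
$$E^\circ\cong\widehat\Phi\quad\text{that sends }c_i\text{ to a conjugate of }d_i\text{ for all }i<r.\tag{5.1}$$

If $h=0$, we can arrange the same for $i=r$. Indeed, by (5.1) only the trivial homomorphism kills $c_1,\dots,c_{r-1}$. Hence
$$\frac{\chi(1)}{|Q|}=\sum_{\chi_1,\dots,\chi_{r-1}}z_{S^\circ}(\chi_1,\dots,\chi_{r-1},\chi)\prod_{i<r}\frac{\chi_i(1)}{|Q|}=\zeta_\chi\frac{\chi(1)}{|Q|}.$$
So every $\zeta_\chi$ equals $1$, and the argument for (5.1) applies to all $r$ boundary elements.

*Part 1.* Through (5.1), the surjection $E^\circ\to G$ defines a connected $G$-covering of the surface of genus $h$. If $h=0$, this covering has the branch data of $S^\circ$. If $G$ is abelian, the same holds once we know that $c_1\cdots c_r$ maps to $1$ in $G$. For a linear character $\chi$ of $Q=G$, Proposition 5.1 gives $|z_{S^\circ}(\chi,\dots,\chi)|=z_{S^\circ}(1,\dots,1)$. So $\chi(\phi(c_1\cdots c_r))$ does not depend on $\phi$, and it equals $1$, its value at the trivial homomorphism.

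In both cases, cap the boundary of the covering with discs, and mark the centres that correspond to the $m$ points. The Euler characteristic shows that the genus is $g$. An invariant complex structure gives the required curve.

*Part 2.* Under either hypothesis, (5.1) matches $c_i$ with a conjugate of $d_i$ for every added orbit. It therefore induces an isomorphism over $G$ between $E$ and the corresponding extension for the curve of Part 1. The restriction of this isomorphism to the kernels conjugates one outer action to the other.

*Part 3.* Let $\Delta$ be the quotient of $\Phi$ by the relations $d_i^{e_i}=1$ for the added orbits. The orbit $r$ is not among them. So $\Delta$ is a free product of cyclic groups, and (5.1) gives $E\cong\widehat\Delta$. The kernel of $\Delta\to G$ is torsion-free, hence free, and its completion is $\Pi$. It is therefore isomorphic to $\pi$, and the outer action of $G$ on $\Pi$ comes from its outer action on this kernel. ∎

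**Remark 5.2.** For $h>0$ we do not know whether $\zeta_\chi=1$ for all $\chi$. If it does, the proof above gives Parts 1 and 2 of Theorem C for every finite solvable group and every $m$.

## References

- [An] M. P. Anderson, *Exactness properties of profinite completion functors*, Topology 13 (1974).
- [Bo1] M. Boggi, *Congruence topologies on the mapping class group*, J. Algebra 546 (2020).
- [Bo2] M. Boggi, *A congruence subgroup property for symmetric mapping class groups*, arXiv:2408.12486.
- [BZ] M. Boggi, P. Zalesskii, *Finite subgroups of the profinite completion of good groups*, arXiv:2406.08639.
- [Co0] B. Collas, *Action of the Grothendieck–Teichmüller group on torsion elements of full Teichmüller modular groups in genus zero*, J. Théor. Nombres Bordeaux 24 (2012).
- [Co1] B. Collas, *Action of a Grothendieck–Teichmüller group on torsion elements of full Teichmüller modular groups of genus one*, Int. J. Number Theory 8 (2012).
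- [CM] B. Collas, S. Maugeais, *Composantes irréductibles de lieux spéciaux d'espaces de modules de courbes, action galoisienne en genre quelconque*, Ann. Inst. Fourier 65 (2015).
- [DT] N. Dunfield, W. Thurston, *Finite covers of random 3-manifolds*, Invent. Math. 166 (2006).
- [Gr] A. Grothendieck, *Esquisse d'un programme*, in Geometric Galois Actions 1, LMS Lecture Notes 242 (1997).
- [HM] Y. Hoshi, S. Mochizuki, *On the combinatorial anabelian geometry of nodally nondegenerate outer representations*, Hiroshima Math. J. 41 (2011).
- [Ke] S. Kerckhoff, *The Nielsen realization problem*, Ann. of Math. 117 (1983).
- [Li] C. Livingston, *Stabilizing surface symmetries*, Michigan Math. J. 32 (1985).
- [LS] P. Lochak, L. Schneps, *Open problems in Grothendieck–Teichmüller theory*, Proc. Sympos. Pure Math. 74 (2006).
- [Sc] C. Scheiderer, *Farrell cohomology and Brown theorems for profinite groups*, Manuscripta Math. 91 (1996).
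- [Se] J.-P. Serre, *Sur la dimension cohomologique des groupes profinis*, Topology 3 (1965).
- [Sn] L. Schneps, *Closed open problems on profinite $\widehat{GT}$*, arXiv:2612.42966.
- [Sy] P. Symonds, *On cohomology isomorphisms of groups*, J. Algebra 313 (2007).
- [We] M. Weiss, *Embeddings from the point of view of immersion theory, I*, Geom. Topol. 3 (1999).
- [ZM] P. Zalesskii, O. Mel'nikov, *Subgroups of profinite groups acting on trees*, Math. USSR Sb. 63 (1989).
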